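\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bS}{\mathbf S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

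\title[Large affine subsets of primes]{Large affine subsets of prime elements on affine curves over $\mathbb F_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kai proved that the prime elements in the coordinate ring of an affine curve over a finite field contain affine subsets of every dimension.
We show, in every characteristic, that the prime elements of norm at most $N$ contain an affine subset of dimension $\gg\log\log N$, hence with a power of $\log N$ points.
The subset can be chosen so that a prescribed set of primes keeps its relative density on it.
This comes from an asymptotic count whose range of dimensions is optimal up to a constant factor.
The main input is a bound for the Gowers norms of the M\"obius function on a curve which is uniform in the order of the norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

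Let $\cO_0$ be an integral domain, finitely generated over $\F_p$, whose fraction field $K$ has transcendence degree $1$.
Write $\cO$ for its normalization, $\F_q$ for the field of constants of $K$, and $X=\operatorname{Spec}\cO$.
As in \cite{Kai}, we measure $\alpha\in\cO$ by the canonical norm
\[
\|\alpha\|:=\max_{v\notin X}q^{-\ord_v(\alpha)\deg v},
\]
where $v$ runs over the places of $K$ at infinity.
Let $\cP(N)$ be the set of prime elements of $\cO_0$ of norm at most $N$.
An \emph{affine subset} is a translate of an $\F_p$-subspace.
Our first result is this.

\begin{theorem}\label{thm:intro}
For all sufficiently large $N$, the set $\cP(N)$ contains an affine subset of dimension
\[
\left\lfloor\frac{\log\log N}{7(p-1)}\right\rfloor .
\]
\end{theorem}

Kai's Green--Tao theorem for affine curves \cite[Theorem 1.1]{Kai} gives a dimension tending to infinity, with no rate.
Theorem \ref{thm:intro} is the case $S=\F_p$ of the next statement, which also takes subsets of the primes into account.

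\begin{theorem}\label{thm:grid}
Let $N$ be sufficiently large in terms of $\cO_0$.
Let $S\subset\cO$ consist of at least two elements, all of norm at most $\exp((\log N)^{1/11})$, and let $k\ge1$ satisfy
\[
k(|S|-1)\le\tfrac17\log\log N.
\]
Then for every $A\subset\cP(N)$ there are $\beta,a_1,\dots,a_k\in\cO_0$ such that the set
$\Gamma=\beta+a_1S+\dots+a_kS$ has $|S|^k$ elements, is contained in $\cP(N)$, and satisfies
\[
\frac{|A\cap\Gamma|}{|\Gamma|}\ge\frac{|A|}{|\cP(N)|}-\exp\bigl(-(\log N)^{1/9}\bigr).
\]
\end{theorem}

Take $S=\F_p$ and apply inside $\Gamma$ the theorem of Furstenberg and Katznelson \cite{FK} that a set of positive density in $\F_p^k$ contains an affine subset of any given dimension once $k$ is large.
This recovers the density theorem \cite[Theorem 1.2]{Kai}.
Taking $k=1$ instead, we find in $\cP(N)$ a copy $\beta+aS$ of every set $S$ of small norm with up to $\frac17\log\log N$ points.

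Behind Theorem \ref{thm:grid} is an asymptotic formula for the number of such sets $\Gamma$ (Theorem \ref{thm:count}).
For $S=\F_p$, its range $k\ll\log\log N$ can be enlarged by at most a constant factor (Remark \ref{rem:sharp}).
The formula rests on the following estimate.
For a divisor $D$ of $K$ and a non-zero $f$ in the Riemann--Roch space $L(D)$, put $\mu_D(f):=\mu(\dv f+D)$, where $\mu$ is the M\"obius function on effective divisors. Put $\mu_D(0):=0$.

\begin{theorem}\label{thm:mobius}
There are $c,C>0$, depending only on $K$, such that for every divisor $D$ of degree $n\ge1$ and every $s\ge2$,
\[
\|\mu_D\|_{U^s(L(D))}\le Cn^{10p}q^{-cn/2^s}.
\]
\end{theorem}

The exponent $n/2^s$ has the correct order in both $n$ and $s$ (Remark \ref{rem:lower}).

Let us compare these statements with earlier work.
The analog of the Green--Tao theorem \cite{GT08} for $\F_q[t]$ is due to L\^e \cite{Le}; both \cite{Le} and \cite{Kai} treat one fixed configuration at a time.
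Over $\F_q[t]$, orthogonality of $\mu$ to polynomial phases of fixed degree was proved by Bienvenu and L\^e \cite{BL}, Meilin \cite{Mei}, and Mili\'cevi\'c and Ran{\dj}elovi\'c \cite{MR}. The last of these obtains a power saving over $\F_p[t]$ for degrees less than $p$.
Meilin deduces asymptotics over $\F_p[t]$ for fixed linear systems of complexity less than $p/2$.
These results, and the quasipolynomial inverse theorem of Mili\'cevi\'c \cite{Mil}, require the order to be bounded in terms of $p$. We need Gowers norms of order about $\log\log N$.

For $p=2$ and $p=3$, affine subsets of dimension $\gg\log\log N$ exist in the primes, and in their dense subsets, for reasons of density alone. This follows from theorems of Bonin and Qin \cite{BQ} and of Fox and Pham \cite{FP}; see also \cite{FY}.
We know of no such result for $p\ge5$.
So the growth rate in Theorem \ref{thm:intro} is new for $p\ge5$, while Theorems \ref{thm:grid} and \ref{thm:count} are, to our knowledge, new for every $p$.

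Three things are not proved here.
\begin{itemize}
\item A random model suggests the dimension $(1+o(1))\log_p\log N$ in Theorem \ref{thm:intro}. We reach this order of magnitude but not the constant, and we prove no upper bound for the largest dimension.
\item For $p\ge5$ we do not show that every dense $A\subset\cP(N)$ itself contains an affine subset of dimension $\gg\log\log N$. By averaging over translates, that would give dimension $\gg\log n$ in every dense subset of $\F_p^n$.
\item Our $a_i$ lie in $\cO_0$. For a fixed $S$, Kai \cite[\S5]{Kai} can take the dilation factor in a particular polynomial subring. We do not recover this refinement.
\end{itemize}

\subsection{Overview of the proof}
We use no inverse theorem for the Gowers norms.
The starting point is that $\mu$ behaves like a character on polynomials with a fixed derivative.
This phenomenon was studied by Conrad, Conrad and Gross \cite{CCG}, and it is the basis of the work of Sawin and Shusterman \cite{SS} on the Chowla and twin prime conjectures for large $q$.
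For discriminants in characteristic $2$, see Carmon \cite{Car}.

In \S\ref{sec:coset} we use a variant with a multiplier $a$.
On a coset $\{f+ay^p\}$ the function $\mu_D$ is a product of local factors, whose modulus is essentially the Wronskian $a\,df-f\,da$.
The modulus has degree about $n$ and the coset has dimension only about $n/p$, which is too short for a direct use of Weil's bound.
However, if the Wronskian factors well, the $q$-analog of van der Corput's method (as in \cite{GR}) removes all local factors but one. The number of steps does not depend on $s$.

Only some cosets have such a Wronskian.
In \S\ref{sec:mobius} we show that, as $a$ varies, these cosets cover $L(D)$ almost uniformly. This proves Theorem \ref{thm:mobius}.
The level of distribution needed there comes from a count of short lattice vectors, as in Maynard's work on incomplete norm forms \cite{May}.

In \S\ref{sec:mangoldt} we pass from $\mu$ to the primes, following Green and Tao \cite{GT10} and using a sieve model as in Tao and Ter\"av\"ainen \cite{TT}.
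In \S\ref{sec:end} we count.
Although a $k$-dimensional affine subset has $p^k$ points, it is controlled by the Gowers norm of order only $(p-1)k$. This is why the number of points can be a power of $\log N$.

\subsection*{Notation}
Let $g$ be the genus of $K$.
A place $P$ has residue field $\F(P)$ and completion $K_P$.
For an effective divisor $E$ we put $|E|:=q^{\deg E}$, and $E_{\rm red}$ is the sum of the places in its support.
The symbol $\E$ denotes the average over a finite set, and $L^r$-norms are taken with respect to it.
Implied constants, and the positive constants $c$ and $C$, may depend on $K$, and in \S\ref{sec:proof} on $\cO_0$.
They never depend on $D$, $s$, $k$ or $S$.
We always assume $n$ to be sufficiently large.

\section{Curves and Gowers norms}

\subsection{Curves}
The Riemann--Roch theorem gives
\[
\deg D+1-g\le\dim L(D)\le\max(0,\deg D+1),
\]
with equality on the left when $\deg D\ge2g-1$.
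If $E\ge0$ and $\deg(D-E)\ge2g-1$, then $L(D)$ surjects onto the sections of $\cO(D)$ modulo $E$.
Hence the reductions of a random element of $L(D)$ at the places of $E$ are uniform and independent.
Also, if $P$ is outside the support of $D$, then
\begin{equation}\label{eq:image}
\dim\bigl(\text{image of $L(D)$ in $\F(P)$}\bigr)\ge\min(\deg D,\deg P)-g .
\end{equation}

We need two consequences of Weil's Riemann Hypothesis.

\begin{theorem}[Chebotarev; see {\cite[Chapter 9]{Ros}}]\label{thm:cheb}
Let $\ff$ be an effective divisor and $h_\ff$ the number of ray classes of degree $0$ modulo $\ff$.
Each ray class of degree $n$ contains $q^n/(nh_\ff)+O_\ff(q^{n/2}/n)$ places.
\end{theorem}

In particular $\sum_{\deg P\le w}|P|^{-1}=\log w+O(1)$.
We also use that there are $O(q^j)$ effective divisors of degree $j$.

\begin{theorem}[Weil \cite{Weil}]\label{thm:weil}
Let $\F$ be a finite field and $\xi$ an additive character of $\F$.
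\begin{enumerate}
\item Suppose $|\F|$ is odd and $\chi$ is the quadratic character. If a polynomial $R$ of degree at most $j$ has a simple root, then $|\sum_\tau\chi(R(\tau))\xi(\tau)|\le j|\F|^{1/2}$.
\item If $\xi$ is non-trivial, $\tau_1,\dots,\tau_j\in\F$ are distinct and $c_1,\dots,c_j\in\F$ are not all zero, then
$|\sum_{\tau\ne\tau_1,\dots,\tau_j}\xi(\sum_ic_i/(\tau-\tau_i))|\le2j|\F|^{1/2}$.
\end{enumerate}
\end{theorem}

\subsection{Gowers norms}
Let $G$ be a finite abelian group and $F\colon G\to\mathbb C$.
Put $\partial_hF(x):=F(x+h)\overline{F(x)}$ for $h\in G$, and $\partial_h:=\partial_{h_1}\cdots\partial_{h_s}$ for a tuple $h=(h_i)$.
For $s\ge2$ define
\[
\|F\|_{U^s(G)}^{2^s}:=\E_{x\in G,\,h\in G^s}\,\partial_hF(x),\qquad
\|F\|_{*,G}:=\sup\Bigl|\E_{x\in G,\,h\in G^s}F(x)\prod_{\omega\in\{0,1\}^s\setminus\{0\}}F_\omega(x+\omega\cdot h)\Bigr|,
\]
where the supremum is over functions $F_\omega$ bounded by $1$.
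Recall that $U^s$ is a norm, invariant under multiplication by characters.
The Gowers--Cauchy--Schwarz inequality bounds $|\E\prod_\omega F_\omega(x+\omega\cdot h)|$ by $\prod_\omega\|F_\omega\|_{U^s}$; see \cite[Appendix B]{GT10}.

\begin{lemma}\label{lem:gowers}
Let $H$ and $H_i$ be subgroups of $G$.
\begin{enumerate}
\item $\|F\|_{U^s(G)}\le\|F\|_{L^{2^s}}$ and $\|F\|_{U^s(H)}\le[G:H]\,\|F\|_{U^s(G)}$.
\item $\|F\|_{U^s(G)}^{2^s}\le\E_{x\in G}\|F(x+\cdot)\|_{U^s(H)}^{2^s}$.
\item If $F_i$ is $H_i$-invariant and bounded by $1$ for $1\le i\le j$, then
$|\E\,FF_1\cdots F_j|^{2^j}\le\E_{x\in G,\,h_i\in H_i}\partial_hF(x)$.
\item If $H_1,\dots,H_s$ have index at most $I$, then $\E_{x\in G,\,h_i\in H_i}\partial_hF(x)\le I^s\|F\|_{U^s(G)}^{2^s}$.
\item We have $|\E F|\le\|F\|_{*,G}\le\min(\|F\|_{L^1},\|F\|_{U^s})$, as well as
\[
\|F\|_{U^s}^{2^s}\le\|F\|_\infty^{2^s-1}\|F\|_{*,G},\qquad
\|F\one_H\|_{*,G}\le[G:H]^{-1}\|F\|_{*,H}.
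\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first part of (1) is H\"older's inequality.
Since $\one_H$ is an average of characters, $\|F\one_H\|_{U^s(G)}\le\|F\|_{U^s(G)}$. The left side equals $[G:H]^{-(s+1)/2^s}\|F\|_{U^s(H)}$, which gives the second part.
For (2), apply $|\E F|^2\le\E_{x\in G,\,h\in H}\partial_hF(x)$ in one direction at a time.
For (3), apply the Cauchy--Schwarz inequality on the cosets of $H_1$ to remove $F_1$, and iterate.
For (4), write $\one_{H_i}(h_i)$ as the average of $\xi(x+h_i)\overline{\xi(x)}$ over the characters $\xi$ trivial on $H_i$, and apply Gowers--Cauchy--Schwarz.
For the last part of (5), write $h=h'+h''$ with $h'\in G^s$ and $h''\in H^s$, and fix $h'$.
The rest of (5) follows from the definitions and Gowers--Cauchy--Schwarz.
\end{proof}

\section{Choice of cosets}\label{sec:coset}

\subsection{The Wronskian}
Fix $t\in K\setminus K^p$, with polar divisor $D_t$ of degree $r$. Then $1,t,\dots,t^{p-1}$ is a basis of $K$ over $K^p$.
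Let $\varepsilon>0$ be small in terms of $K$ and $t$, and put $m:=\lfloor\varepsilon n\rfloor$.
The constants in the expressions $O(m)$ below do not depend on $\varepsilon$, so these terms are as small a multiple of $n$ as we need.

Let $B$ be a sum of $\lfloor(n-pmr-g)/(pm)\rfloor$ distinct places of degree $m$.
The divisor $D-pB-pmD_t$ has degree in $[g,g+pm)$, so it is equivalent to an effective one.
Theorem \ref{thm:mobius} depends only on the class of $D$. We may therefore assume
\[
D=D_0+pB,\qquad D_0\ge pmD_t,\qquad\deg D_0=O(m),\qquad\deg B=n/p-O(m).
\]
Let $\cT\subset L(D_0)$ be the set of non-zero polynomials in $\F_q[t]$ of degree less than $pm$.
For $a\in\cT$ the map $y\mapsto ay^p$ embeds the group $L(B)$ in $L(D)$.
The \emph{Wronskian}
\[
W_a(f):=a\,df-f\,da=a^2\,d(f/a)
\]
is $K^p$-linear in $f$, with kernel $aK^p$.

Put $U:=\dv a+D=\sum u_PP$. This divisor is effective of degree $n$, we have $U\ge pB$, and $u_P\deg P=O(m)$ for each $P$.
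For $f\in L(D)$ with $W_a(f)\ne0$, put
\begin{equation}\label{eq:Z}
Z_a(f):=\dv W_a(f)+D+D_0=\dv d(f/a)+2U-pB=:\sum e_PP .
\end{equation}
Its degree is $n+O(m)$, and it is effective.
Indeed, let $z$ be a uniformizer at $P$, and write $f=z^{-\ord_PD}f_1$ and $a=z^{-\ord_PD_0}a_1$.
Since $D-D_0$ is divisible by $p$, we get $W_a(f)=z^{-\ord_P(D+D_0)}(a_1df_1-f_1da_1)$.

By \eqref{eq:Z}, $\ord_Pd(f/a)\le e_P$, with equality when $u_P=0$.
If $p=2$, every $e_P$ is even, because the derivative of a Laurent series then has only even powers.

\subsection{A product formula}

\begin{proposition}\label{prop:product}
Let $a\in\cT$ and $f\in L(D)$ with $W_a(f)\ne0$, and put $\cB:=\{P\mid e_P+u_P>0\}$.
There are functions $\psi_P\colon L(B)\to\{0,\pm1\}$ such that
\[
\mu_D(f+ay^p)=(-1)^n\prod_{P\in\cB}\psi_P(y)\qquad(y\in L(B)).
\]
With $\varphi:=f/a+y^p$, they have the following properties for $P\in\cB$.
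\begin{enumerate}
\item $\psi_P$ is invariant under $L(B-j_PP)$, where $j_P:=\lceil(2e_P+4u_P+1)/p\rceil+u_P$.
\item If $p$ is odd and $u_P=0$, then $\psi_P(y)=\chi_P(\varphi(P))^{e_P}$, where $\chi_P$ is the quadratic character of $\F(P)$.
\item Suppose $p=2$, $u_P=0$ and $e_P=2$. Write $\varphi=\tau+\alpha z^2+\beta z^3+\cdots$ in $K_P=\F(P)((z))$, so that $\beta\neq0$.
If $\alpha\tau\ne0$, then $\psi_P(y)=(-1)^{\Tr(\alpha^3/(\beta^2\tau))}$, the trace being taken to $\F_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $d\varphi\ne0$, the map $T\mapsto\varphi$ makes $K$ a separable extension of $k:=\F_q(T)$.
Let $P$ lie over the place $v$ of $k$.
The sign of the Galois action on the $k_v$-embeddings of $K_P$ corresponds, by local class field theory, to a character $\vartheta_P$ of $k_v^\times$.
Put $\sgn_P(\varphi):=\vartheta_P(T)$.
The sign character of $K/k$ restricts at $v$ to $\prod_{P\mid v}\vartheta_P$. So Artin reciprocity gives $\prod_P\sgn_P(\varphi)=1$.

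Let $i_P:=\ord_P\varphi+u_P$ be the multiplicity of $P$ in $\dv(f+ay^p)+D$. Define for every place
\[
\psi_P(y):=(-1)^{i_P\deg P}\mu(i_PP)\sgn_P(\varphi).
\]
The product over all places is $(-1)^n\mu_D(f+ay^p)$.
If $P\notin\cB$, then $\varphi$ is regular at $P$ and $d\varphi$ does not vanish there, so $K_P/k_v$ is unramified.
If moreover $\varphi(P)\ne0$, then $i_P=0$ and $\sgn_P(\varphi)=1$.
If $\varphi(P)=0$, then $i_P=1$, $T$ is a uniformizer, and Frobenius acts as a cycle of length $\deg P$. Hence $\sgn_P(\varphi)=(-1)^{\deg P-1}$.
In both cases $\psi_P(y)=1$, which proves the formula.

(1) Write $e=e_P$ and $u=u_P$.
Translating $y$ by an element of $L(B-j_PP)$ replaces $\varphi$ by $\varphi+\theta$ with $\ord_P\theta\ge2e+4u+1$. We may assume $\theta\ne0$.
The value $\psi_P(y)$ depends only on the valued $\F_q$-algebra $K_P$ and its element $\varphi$.
So it suffices to find a substitution $z\mapsto z+z^\lambda Y$, with $\lambda\ge2$ and $Y\in\F(P)[[z]]$, which carries $\varphi$ to $\varphi+\theta$.

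Take $\lambda:=\ord_P\theta-\ord_P\varphi'\ge e+4u+1\ge 2$.
Let $\varphi^{[i]}$ denote the Hasse derivatives. The equation to be solved is
\[
Y+\sum_{i\ge2}\frac{z^{(i-1)\lambda}\varphi^{[i]}}{\varphi'}\,Y^i=\frac{\theta}{z^\lambda\varphi'} .
\]
The right side is a unit.
Since $\ord_P\varphi\ge-u$, we have $\ord_P\varphi^{[i]}\ge-2iu$.
Thus the coefficient of $Y^i$ has order at least $(i-1)(\lambda-4u)-e\ge i-1$, and Hensel's lemma gives a solution.

For (2) and (3), note that $u_P=0$ and $e_P>0$, and that $e_P=\ord_Pd\varphi$ is the exponent of the different of $K_P/k_v$.
Put $\tau=\varphi(P)$.
If $\tau=0$, then $i_P\ge2$ and $\psi_P(y)=0$.
Otherwise $\psi_P(y)=\vartheta_P(T)$, and $T$ is a unit of $k_v$.

(2) The character $\vartheta_P$ is the Hilbert symbol with the discriminant of $K_P/k_v$, whose valuation is $[\F(P):\F(v)]\,e_P$.
The formula for the tame symbol gives $\vartheta_P(T)=\chi_v(\tau)^{[\F(P):\F(v)]e_P}=\chi_P(\tau)^{e_P}$.

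(3) Put $\pi:=\varphi-\tau$ and $k':=\F(P)((\pi))$.
Then $k'/k_v$ is unramified, and $K_P/k'$ is ramified quadratic. Its character $\vartheta'$ has conductor exponent $2$.
For a representation $\sigma$ of the Galois group of $k'$ we have
$\det\operatorname{Ind}\sigma=(\det\operatorname{Ind}1)^{\dim\sigma}\cdot(\det\sigma)|_{k_v^\times}$ by \cite[Proposition 1.2]{Del}.
Taking $\sigma=1\oplus\vartheta'$ shows that $\vartheta_P$ is the restriction of $\vartheta'$.
As $\tau$ is a square, $\vartheta_P(T)=\vartheta'(1+\pi/\tau)$.

Comparing coefficients of $z^2$ and $z^3$ in the minimal polynomial of $z$ over $k'$, we find that modulo $\pi^2$ the norm of $z$ is $\pi/\alpha$ and its trace is $\beta\pi/\alpha^2$.
So for $x\in\F(P)$, the norm of $1+(\beta/\alpha)xz$ is $1+(\beta^2/\alpha^3)(x+x^2)\pi$ modulo $\pi^2$.
The non-trivial character $\gamma\mapsto\vartheta'(1+\gamma\pi)$ of $\F(P)$ is therefore $\gamma\mapsto(-1)^{\Tr(\gamma\alpha^3/\beta^2)}$.
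Now take $\gamma=1/\tau$.
\end{proof}

\subsection{Cosets whose Wronskian factors well}
Put $\ell:=\lfloor n/(10p)\rfloor$ and $J:=10p-11$, so that
\[
J\ell=(1-1.1/p)\,n+O(1).
\]
Let $\cQ$ be the set of sums of $J$ distinct places of degree $\ell$. We have $|\cQ|\asymp q^{J\ell}/\ell^J$.
No place of degree $\ell$ occurs in $D$, $D_0$ or $U$.

\begin{proposition}\label{prop:coset}
Let $a\in\cT$ and $f\in L(D)$ with $W_a(f)\ne0$. Suppose $Z_a(f)\ge Q$ for some $Q\in\cQ$.
Then the function $\Psi(y):=\mu_D(f+ay^p)$ satisfies
\[
\|\Psi\|_{U^s(L(B))}^{2^s}=O(2^sq^{-cn})\qquad(s\ge2).
\]
\end{proposition}

\begin{proof}
Write $Z=Z_a(f)$.
We first choose a place $P_*\in\cB$ with $u_{P_*}=0$ and $\ell\le\deg P_*\le1.2n/p$.
The choice will ensure that every other $\psi_P$ is invariant under $L(B-j'_PP)$ for some $j_P'\le j_P$ with
\begin{equation}\label{eq:pieces}
j'_P\deg P\le0.8\,n/p .
\end{equation}

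Suppose $p$ is odd. Then $\deg(Z-Q)\le1.15n/p$.
If $u_P>0$, take $j_P'=j_P$. Since $P$ is not in $Q$, we have $j_P\deg P\le\frac23\cdot1.15n/p+O(m)$, and \eqref{eq:pieces} holds.
If $u_P=0$, take $j_P'=1$, as Proposition \ref{prop:product}(2) allows.
At most one place of $\cB$ has degree greater than $0.8n/p$, and such a place has $e_P=1$ and $u_P=0$. If it exists, call it $P_*$.
Otherwise let $P_*$ be a place of $Q$ with $e_{P_*}=1$. There is one because $2J\ell>\deg Z$.

Suppose $p=2$. Then $Z\ge2Q$ and $\deg(Z-2Q)\le0.11n$.
So $e_P\deg P\le0.21n$ for all $P$, and some place $P_*$ of $Q$ has $e_{P_*}=2$.
Take $j'_P=j_P=e_P+3u_P+1$. For $P\in\cB$ we get $j_P\deg P\le\frac32e_P\deg P+O(m)$, and \eqref{eq:pieces} holds again.

In both cases $j_P\le2e_P+4u_P$, so $\sum_{P\in\cB}j_P\deg P\le7n$.
Merge the divisors $j'_PP$ with $P\ne P_*$ for as long as the degrees stay at most $0.8n/p$. We obtain divisors $E_1,\dots,E_{J'}$ with $J'\le18p$.
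Thus $\Psi=\pm\psi_{P_*}\Psi_1\cdots\Psi_{J'}$, where $\Psi_i$ is bounded by $1$ and invariant under $H_i:=L(B-E_i)$. Note that $\deg(B-E_i)\ge\ell$.

Put $s':=s+J'$.
Apply Lemma \ref{lem:gowers}(3) to each $s$-fold derivative of $\Psi$, and then H\"older's inequality. This gives
\begin{equation}\label{eq:vdc}
\bigl(\|\Psi\|_{U^s}^{2^s}\bigr)^{2^{J'}}\le\E_{h\in L(B)^s\times H_1\times\dots\times H_{J'}}\bigl|\E_{y\in L(B)}\partial_h\psi_{P_*}(y)\bigr| .
\end{equation}
For $\omega\in\{0,1\}^{s'}$ put $\tau_\omega:=(\omega\cdot h)(P_*)^p$.
By \eqref{eq:image}, all but a proportion $2^{s'}q^{g-\ell}$ of the tuples $h$ satisfy $\tau_\omega\ne0$ for every $\omega\ne0$.
Fix such an $h$. We claim that the inner average in \eqref{eq:vdc} is $O(2^{s'}q^{-\ell/2})$.

If $p$ is odd, it is the average of $\chi_{P_*}(\prod_\omega(\tau+\tau_\omega))$ as $\tau$ runs over a coset of a subgroup of $\F(P_*)$.
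By \eqref{eq:image} the index $I$ of this subgroup is at most $q^g\max(1,q^{\deg P_*-\deg B})$.
The polynomial has a simple root at $0$.
Expanding the indicator of the coset into additive characters and using Theorem \ref{thm:weil}(1), we obtain the bound $2^{s'}I|P_*|^{-1/2}$.
This is $O(2^{s'}q^{-\ell/2})$, because $\deg B\ge0.9n/p$ and $\ell\le\deg P_*\le1.2n/p$.

If $p=2$, write $y=y_0+y_1z+\cdots$ at $P_*$.
The pair $(y_0,y_1)$ is uniform in $\F(P_*)^2$ by Riemann--Roch, and $y^2=y_0^2+y_1^2z^2+O(z^4)$.
So in Proposition \ref{prop:product}(3) the pair $(\tau,\alpha)$ is uniform and $\beta$ is fixed.
Translation by $\omega\cdot h$ adds a constant pair $(\tau_\omega,\alpha_\omega)$ to $(\tau,\alpha)$.
Outside a proportion $2^{s'+1}q^{-\ell}$ of the pairs, we therefore have
\[
\partial_h\psi_{P_*}(y)=(-1)^{\Tr R},\qquad R=\sum_\omega\frac{(\alpha+\alpha_\omega)^3}{\beta^2(\tau+\tau_\omega)} .
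\]
For fixed $\alpha\ne0$, the rational function $R$ has a pole at $\tau=0$. Theorem \ref{thm:weil}(2) gives the claim.

Since $J'\le18p$, the proposition follows from \eqref{eq:vdc}.
\end{proof}

\section{The M\"obius function}\label{sec:mobius}

We keep the notation of \S\ref{sec:coset}.

\subsection{Level of distribution}
For $Q\in\cQ$, let $\Omega_Q$ be the sum of the fibers of the sheaf of differentials at the places of $Q$. It has $q^{J\ell}$ elements.
Evaluation of $W_a$ gives an $\F_q$-linear map
\[
W_{a,Q}\colon L(D)\to\Omega_Q .
\]

\begin{lemma}\label{lem:level}
Let $a\in\cT$, and let $E$ be effective of degree $O(m)$.
For all but a proportion $O(q^{-c_1n})$ of the divisors $Q\in\cQ$, the restriction of $W_{a,Q}$ to $L(D-E)$ is surjective.
Here $c_1>0$ does not depend on $\varepsilon$.
\end{lemma}

\begin{proof}
Let $\pi$ be the map from the complete curve to $\mathbb P^1$ given by $t^p$. It has degree $pr$.
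As $W_a$ is linear over $\F_q(t^p)$, the image of $\pi_*\cO(D-E)$ under $W_a$ is a vector bundle $\cM$ on $\mathbb P^1$ of rank $\rho:=(p-1)r$.
The kernel consists of the $ay^p$ with $y$ a local section of $\cO(B')$, where $B':=\lfloor(U-E)/p\rfloor$.
We have $B'\ge B-E$ and $\deg B'\le n/p$.

Twisting by $\cO_{\mathbb P^1}(-j\infty)$ subtracts $jpD_t$ from $D-E$ and $jD_t$ from $B'$.
For $0\le j\le n/(2pr)$ the resulting divisors have degree greater than $2g-2$, so their $H^1$ vanish.
Consequently $L(D-E)\to H^0(\cM)$ is onto, and
\begin{equation}\label{eq:h0}
h^0(\cM(-j))=\chi(\cM)-\rho j,\qquad\chi(\cM)=(1-1/p)n+O(m),
\end{equation}
where $\chi$ now denotes the Euler characteristic.

The places of $Q$ do not occur in $D$, $E$ or $\dv a$.
By weak approximation, evaluation at $Q$ is a surjection of sheaves from $\cM$ onto a torsion sheaf with sections $\Omega_Q$.
Its kernel $\cM_Q$ has Euler characteristic
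\[
\chi_0:=\chi(\cM)-J\ell=0.1\,n/p+O(m).
\]

Suppose $L(D-E)\to\Omega_Q$ is not onto. Then $H^1(\cM_Q)\ne0$.
By Grothendieck's splitting theorem, $\cM_Q\cong\bigoplus_{i=1}^\rho\cO_{\mathbb P^1}(b_i)$ with $\sum(b_i+1)=\chi_0>0$, and some $b_i$ is at most $-2$.
Hence $\rho\ge2$, and another $b_i$ is at least $j:=\lfloor\chi_0/(\rho-1)\rfloor$.
So some non-zero section of $\cM(-j)$ vanishes on $Q$.

Now $j\le2\chi_0/r\le n/(2pr)$. By \eqref{eq:h0}, the number of sections of $\cM(-j)$ is
\[
q^{J\ell+\chi_0-\rho j}\le q^{J\ell-\chi_0/\rho+\rho}.
\]
Each non-zero section is a Wronskian $W_a(f)$ with $f\in L(D)$.
It vanishes at $O(1)$ places of degree $\ell$, hence on $O(1)$ divisors $Q$.
Comparing with $|\cQ|\asymp q^{J\ell}/\ell^J$ completes the proof.
\end{proof}

\subsection{A partition of unity}
Let $\cQ_a$ be the set of $Q\in\cQ$ for which $W_{a,Q}$ is surjective on $L(D)$. By the lemma, $|\cQ_a|\ge|\cQ|/2$.
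Define on $L(D)$
\[
\nu_a(f):=\one[W_a(f)\ne0]\cdot q^{J\ell}\,\E_{Q\in\cQ_a}\one[W_{a,Q}(f)=0],\qquad
\nu:=\E_{a\in\cT}\,\nu_a .
\]
The function $\nu_a$ is invariant under $aL(B)^p:=\{ay^p\mid y\in L(B)\}$.
It is supported on cosets to which Proposition \ref{prop:coset} applies.
A non-zero Wronskian vanishes on $O(1)$ divisors $Q$, so $0\le\nu_a\le O(n^J)$.

\begin{proposition}\label{prop:unity}
We have $\|1-\nu\|_{L^2}^2=O(n^{2J}q^{-m})$.
\end{proposition}

\begin{proof}
By Parseval's identity we must bound $\sum_\xi|\widehat\nu(\xi)-\one[\xi=1]|^2$, the sum being over the characters of $L(D)$.
Let $\cT_\xi$ be the group of $a\in\cT\cup\{0\}$ such that $\xi$ is trivial on $aL(B)^p$.
Then $\widehat{\nu_a}(\xi)=0$ unless $a\in\cT_\xi$.
Call $\xi$ \emph{major} if $\cT_\xi$ spans $K$ over $K^p$, and \emph{minor} otherwise. The trivial character is major.

If $\xi$ is minor, some $t^i$ with $0\le i<p$ is outside the span of $\cT_\xi$.
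Then $\cT_\xi$ meets $t^i\F_q[t^p]$ only in $0$, so it has index at least $q^m$ in $\cT\cup\{0\}$.
By the Cauchy--Schwarz inequality, $|\widehat\nu(\xi)|^2\le q^{-m}\E_a|\widehat{\nu_a}(\xi)|^2$.
The minor characters therefore contribute at most $q^{-m}\E_a\|\nu_a\|_{L^2}^2=O(n^{2J}q^{-m})$.

Let $\xi$ be major. We claim that it is trivial on $L(D-E)$ for some $E\ge0$ of degree $O(m)$.
Choose a basis $a_1,\dots,a_p\in\cT_\xi$ of $K$ over $K^p$.
The sheaf $\bigoplus_ia_i\cO(B)^p$ is contained in $\cO(D)$, and both have rank $p$ over the sheaf of $p$-th powers of regular functions.
Let $\lambda_P$ be the length of the quotient at $P$ over that sheaf.
Comparing Euler characteristics gives
\[
\sum_P\lambda_P\deg P=(n+1-g)-p(\deg B+1-g)=O(m).
\]
Put $E:=p\sum\lambda_PP$. Then $\cO(D-E)$ lies in the subsheaf.
So if $f\in L(D-E)$ is written in the unique way as $\sum a_iy_i^p$, every $y_i$ lies in $L(B)$. Hence $\xi(f)=1$, as claimed.
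In particular there are only $q^{O(m)}$ major characters.

Now fix $a\in\cT$ and a major $\xi$.
For $Q\in\cQ_a$, the function $q^{J\ell}\one[W_{a,Q}=0]$ is non-negative with mean $1$, so its Fourier coefficients are at most $1$ in absolute value.
If $W_{a,Q}$ is surjective on $L(D-E)$, this function has mean $1$ on each coset of $L(D-E)$. Its coefficient at $\xi$ is then exactly $\one[\xi=1]$.
By Lemma \ref{lem:level} this holds for all but a proportion $O(q^{-c_1n})$ of the $Q$.

The kernel of $W_a$ on $L(D)$ is $aL(\lfloor U/p\rfloor)^p$, which has at most $q^{n/p+1}$ elements.
Removing it changes each coefficient by $O(q^{J\ell+n/p-n})=O(q^{-0.1n/p})$.
Thus
\[
\widehat{\nu_a}(\xi)=\one[\xi=1]+O(q^{-c_2n})
\]
with $c_2>0$ independent of $\varepsilon$.
The major characters contribute $O(q^{O(m)-2c_2n})$, which is $O(q^{-m})$ for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mobius}]
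Fix $\varepsilon$ so that all of the above holds, and write $\mu_D=\E_a\,\mu_D\nu_a+\mu_D(1-\nu)$.
Lemma \ref{lem:gowers}(2) with $H=aL(B)^p$ and Proposition \ref{prop:coset} give
\[
\|\mu_D\nu_a\|_{U^s}=O(n^Jq^{-cn/2^s}).
\]
Lemma \ref{lem:gowers}(1) and Proposition \ref{prop:unity} give
\[
\|\mu_D(1-\nu)\|_{U^s}\le\bigl(\|1-\nu\|_\infty^{2^s-2}\|1-\nu\|_{L^2}^2\bigr)^{1/2^s}=O(n^Jq^{-m/2^s}).
\]
The theorem follows from the triangle inequality. Bounded $n$ are absorbed into $C$.
\end{proof}

\begin{remark}\label{rem:lower}
In the average defining $\|\mu_D\|_{U^s}^{2^s}$, each value of $h_1$ contributes a non-negative amount.
Keeping only $h_1=0$ gives $\|\mu_D\|_{U^s}\ge|L(D)|^{-1/2^s}(\E\mu_D^2)^{1/2}$.
The primes alone show that $\E\mu_D^2\gg1/n$. So $\|\mu_D\|_{U^s}\gg n^{-1/2}q^{-n/2^s}$.
\end{remark}

\section{The von Mangoldt function}\label{sec:mangoldt}

Now let $D$ be any divisor of degree $n$. Put
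\[
\cP_D:=\{f\in L(D)\setminus\{0\}\mid\dv f+D\text{ is a place}\},\qquad\Lambda_D:=n\one_{\cP_D}.
\]
By Theorem \ref{thm:cheb},
\begin{equation}\label{eq:mean}
\E\Lambda_D=\kappa+O(q^{-n/2}),\qquad\kappa:=(q-1)q^{g-1}/h_K,
\end{equation}
where $h_K$ is the class number. Set
\[
w:=\lceil n^{0.35}\rceil,\qquad R:=n^{0.85},\qquad V:=\prod_{\deg P\le w}(1-|P|^{-1})\asymp1/w .
\]
Call a place \emph{small} if its degree is at most $w$. Call an effective divisor \emph{rough} if it contains no small place.
For a divisor $D'$, let $\theta_{D'}$ be the indicator of those $f\in L(D')$ that lie in no $L(D'-P)$ with $P$ small. In particular $\theta_{D'}(0)=0$.

\begin{theorem}\label{thm:mangoldt}
If $2\le s\le\frac1{10}\log_2n$, then
$\|\Lambda_D-\kappa V^{-1}\theta_D\|_{U^s(L(D))}\le\exp(-n^{1/7})$.
\end{theorem}

\subsection{Brun's sieve}
For a finite family of events with indicators $\one_P$, the Bonferroni inequalities give
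\begin{equation}\label{eq:brun}
\Bigl|\prod_P(1-\one_P)-\sum_{|I|<w}(-1)^{|I|}\prod_{P\in I}\one_P\Bigr|\le\sum_{|I|=w}\prod_{P\in I}\one_P .
\end{equation}
If their probabilities $\pi_P$ have sum at most $w/6$, then $\sum_{|I|=w}\prod_{P\in I}\pi_P\le(w/6)^w/w!\le2^{-w}$.
If moreover any $w$ of the events are independent, comparison with fully independent events gives
\begin{equation}\label{eq:brun2}
\E\prod_P(1-\one_P)=\prod_P(1-\pi_P)+O(2^{-w}).
\end{equation}
For example, $\E\theta_D=V+O(2^{-w})$.

Below, $\fe$ ranges over the sums of at most $w$ distinct small places. Thus $\deg\fe\le w^2=O(n^{0.7})$ and $\sum_\fe|\fe|^{-1}=O(w)$.
Suppose $\deg D'\ge R$, so that $L(D'-\fe)$ has index $|\fe|$ in $L(D')$.
By \eqref{eq:brun} and Lemma \ref{lem:gowers}(5), every function $F$ on $L(D')$ satisfies
\begin{equation}\label{eq:sieve}
\|\theta_{D'}F\|_{*,L(D')}\le O(w)\max_\fe\|F\|_{U^s(L(D'-\fe))}+2^{-w}\max_\fe\|F\|_{L^1(L(D'-\fe))} .
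\end{equation}

\subsection{Proof of Theorem \ref{thm:mangoldt}}
Let $Z$ be an effective divisor of degree $n$.
The sum $\sum_{0\le\fd\le Z}\mu(\fd)(n-\deg\fd)$ equals $\deg P$ if $Z$ is a multiple of a place $P$, and is $0$ otherwise.
Apply this to $Z=\dv f+D$, multiply by $\theta_D(f)$, and split the sum at $\deg\fd=R$.
For $\deg\fd>R$ we use the variable $\fb=Z-\fd$.
Up to an error of $L^1$-norm $O(nq^{-n/2})$, which comes from proper multiples of places, we get
\begin{equation}\label{eq:split}
\Lambda_D=\theta_DF+\sum_{\substack{\fb\text{ rough}\\\deg\fb<n-R}}(\deg\fb)\,\one_{L(D-\fb)}\,\theta_{D-\fb}\,\mu_{D-\fb},
\qquad
F:=\sum_{\substack{\fd\text{ rough}\\\deg\fd\le R}}\mu(\fd)(n-\deg\fd)\one_{L(D-\fd)} .
\end{equation}

Consider the sum over $\fb$.
By Lemma \ref{lem:gowers}(1) and Theorem \ref{thm:mobius},
\[
\|\mu_{D-\fb}\|_{U^s(L(D-\fb-\fe))}=O\bigl(q^{w^2}n^{10p}q^{-cR/2^s}\bigr),
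\]
and $R/2^s\ge n^{0.75}$.
So \eqref{eq:sieve} gives $\|\theta_{D-\fb}\mu_{D-\fb}\|_{*,L(D-\fb)}=O(2^{-w})$.
By Lemma \ref{lem:gowers}(5), the sum over $\fb$ has $*$-norm $O(2^{-w}\sum_\fb n/|\fb|)=O(n^22^{-w})$.

Next consider $F$.
Write $\one_{L(D-P)}=|P|^{-1}+\eta_P$ and expand:
\[
F=\gamma_0+F_0,\qquad F_0=\sum_{\fd\ne0}\gamma_\fd\prod_{P\le\fd}\eta_P .
\]
Here $\fd$ is reduced and rough of degree at most $R$, and all the coefficients $\gamma_0,\gamma_\fd$ are $O(n^2)$.
The formula for $F$ in \eqref{eq:split} shows that $\|F_0\|_{L^1(L(D-\fe))}=O(n^2)$.

Expand $\|F_0\|_{U^s(L(D-\fe))}^{2^s}$ as a sum over tuples $(\fd_\omega)_{\omega\in\{0,1\}^s}$.
Since $2^sR+w^2=O(n^{0.95})$, Riemann--Roch shows that each average factors over the places occurring in the $\fd_\omega$.
The factor at $P$ is
\[
\E_{x,h}\prod_{\omega\colon P\le\fd_\omega}\eta_P(x+\omega\cdot h).
\]
It vanishes if there is only one such $\omega$.
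Otherwise it is at most $(\E|\eta_P|)^2\le4|P|^{-2}$ in absolute value, because $|\eta_P|\le1$ and two distinct vertices of the cube are independent.
Hence
\[
\|F_0\|_{U^s(L(D-\fe))}^{2^s}\le(Cn^2)^{2^s}\Bigl(\prod_{\deg P>w}\bigl(1+2^{2^s+2}|P|^{-2}\bigr)-1\Bigr)\le(C'n^2)^{2^s}q^{-w}.
\]
By \eqref{eq:sieve}, $\|\theta_DF_0\|_{*,L(D)}=O(n^3q^{-w/2^s}+n^22^{-w})$.

As $w/2^s\ge n^{1/4}$, we have shown that $\|\Lambda_D-\gamma_0\theta_D\|_{*,L(D)}\le\exp(-cn^{1/4})$.
The $*$-norm bounds the mean. So \eqref{eq:mean} and $\E\theta_D=V+O(2^{-w})$ allow us to replace $\gamma_0$ by $\kappa/V$, after decreasing $c$.
The function $\Lambda_D-\kappa V^{-1}\theta_D$ is $O(n)$.
By Lemma \ref{lem:gowers}(5), its $U^s$-norm is $O(n\exp(-cn^{1/4}/2^s))=O(n\exp(-cn^{0.15}))$.
This is less than $\exp(-n^{1/7})$. \qed

\section{Counting and the end of proof}\label{sec:end}

\subsection{The asymptotic formula}
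Let $E$ be an effective divisor.
Let $S_1,\dots,S_k\subset L(E-E_{\rm red})$ each contain $0$ and at least one other element.
Put $\bS:=S_1\times\dots\times S_k$ and $M:=|\bS|$.
For $P$ in the support of $E$, put $\delta_P:=1$.
For any other $P$, let $\delta_P$ be the proportion of $h\in\F(P)^k$ such that $1+\sigma(P)\cdot h\ne0$ for all $\sigma\in\bS$.
The singular series is
\[
\fS:=\prod_P\delta_P\,(1-|P|^{-1})^{1-M}.
\]

\begin{theorem}\label{thm:count}
Let $D$ have degree $n$, and put $H:=L(D-E)$. Suppose that
\[
\deg E\le n^{1/10},\qquad\sum_{i=1}^k(|S_i|-1)\le\tfrac1{10}\log_2n .
\]
Then $\fS$ converges, and $\fS\ge\exp(-O(kM))$.
For every $Y\subset\cP_D$, the number of $(x,h)\in Y\times H^k$ such that the $M$ points $x+\sigma\cdot h$ $(\sigma\in\bS)$ are distinct elements of $\cP_D$ is
\[
\fS\,(\kappa/n)^{M-1}|H|^k\Bigl(|Y|+O\bigl(\exp(-n^{1/8})\,|\cP_D|\bigr)\Bigr).
\]
\end{theorem}

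\begin{proof}
Put $s:=\lfloor\frac1{10}\log_2n\rfloor$ and $G:=L(D)$. Then $k\le s$ and $M\le2^s\le n^{1/10}$.

\emph{The singular series.}
The choice $h=0$ and the union bound give $\delta_P\ge\max(|P|^{-k},1-(M-1)/|P|)$.
Use the first bound for $|P|\le2M$, where $\sum\log|P|=O(M)$.
For $|P|>2M$ the second bound shows that the factor at $P$ is at least $\exp(-M^2/|P|^2)$.
Hence $\fS\ge\exp(-O(kM))$.

If $\deg P>\deg E$, no non-zero element of $L(E)$ vanishes at $P$. So the vectors $\sigma(P)$ are distinct.
Each equation $1+\sigma(P)\cdot h=0$ with $\sigma\ne0$ then has probability $|P|^{-1}$, and any two hold together with probability at most $|P|^{-2}$.
Therefore
\begin{equation}\label{eq:tail}
\delta_P=1-(M-1)|P|^{-1}+O(M^2|P|^{-2}).
\end{equation}
So $\fS$ converges, and the places of degree greater than $w$ contribute a factor $1+O(M^2q^{-w})$.

\emph{Control by the Gowers norm.}
Fix $\sigma^*\in\bS$. Let $F_\sigma$ be functions on $G$, bounded by $1$ for $\sigma\ne\sigma^*$. We claim that
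\begin{equation}\label{eq:vn}
\Bigl|\E_{x\in G,\,h\in H^k}\prod_{\sigma\in\bS}F_\sigma(x+\sigma\cdot h)\Bigr|\le q^{\deg E}\|F_{\sigma^*}\|_{U^s(G)} .
\end{equation}
For $1\le i\le k$ and $b\in S_i\setminus\{\sigma^*_i\}$, consider the subgroup of $G\times H^k$ acting by
\[
x\mapsto x-by,\qquad h_i\mapsto h_i+y\qquad(y\in H).
\]
It fixes $x+\sigma\cdot h$ whenever $\sigma_i=b$.
So every factor with $\sigma\ne\sigma^*$ is invariant under one of these subgroups.
There are at most $s$ of them, and by repeating one we may assume there are exactly $s$.
The subgroup attached to $(i,b)$ moves $x+\sigma^*\cdot h$ along $(\sigma_i^*-b)H$, which has index $q^{\deg E}$ in $G$.
Since $x+\sigma^*\cdot h$ is uniform in $G$, parts (3) and (4) of Lemma \ref{lem:gowers} give \eqref{eq:vn}.

\emph{The count.}
Consider
\[
\mathcal N:=\E_{x\in G,\,h\in H^k}\,n\one_Y(x)\prod_{\sigma\ne0}\Lambda_D(x+\sigma\cdot h).
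\]
Replace the factors $\Lambda_D$ by $\kappa V^{-1}\theta_D$ one at a time.
By \eqref{eq:vn} and Theorem \ref{thm:mangoldt}, the total error is at most $M(Cn)^Mq^{\deg E}\exp(-n^{1/7})$.

Fix $x\in Y$. For a small place $P$, consider the event that some $x+\sigma\cdot h$ lies in $L(D-P)$.
Note that $x\notin L(D-P)$.
If $P$ is in the support of $E$, the event is empty, because $\sigma\cdot h\in L(D-E_{\rm red})$.
Otherwise it has probability $1-\delta_P\le M/|P|$, as we see by scaling $h$ modulo $P$.
Any $w$ of these events are independent by Riemann--Roch, and their probabilities sum to $O(M\log w)\le w/6$.
By \eqref{eq:brun2} and \eqref{eq:tail},
\[
\E_{h\in H^k}\prod_{\sigma\ne0}\kappa V^{-1}\theta_D(x+\sigma\cdot h)=\kappa^{M-1}\fS\,\bigl(1+O(M^2q^{-w})\bigr)+O\bigl((Cw)^M2^{-w}\bigr).
\]
The $h$ for which two of the points coincide contribute at most $n^MM^2/|H|$ to $\mathcal N$.

All the additive errors are $O(\exp(-\frac12n^{1/7}))$.
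On the other hand $\kappa^{M-1}\fS\ge\exp(-O(n^{1/10}\log n))$ and $n|\cP_D|\asymp|G|$.
Multiplying by $|G|\,|H|^kn^{-M}$ gives the theorem.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $E$ be a fixed place, $S_i=\F_p$ and $Y=\cP_D$. The theorem then counts $k$-dimensional affine subsets for $k\le\log_2n/(10(p-1))$.
The asymptotic formula is false when $n^2\le p^k<pn^2$.
Indeed, \eqref{eq:tail} now holds for all $P\ne E$, so $0<\fS\le(C\log M)^M$.
The main term is then at most $n(C\log n/n)^Mq^{O(n\log n)}$ with $M\ge n^2$.
It is positive and tends to $0$, so no integer is asymptotic to it.
\end{remark}

\subsection{Proof of the main result}\label{sec:proof}
Let $\ff\subset\cO_0$ be the conductor of $\cO_0$ in $\cO$. It is a non-zero ideal of $\cO$, and we also view it as an effective divisor.
For non-zero $\alpha\in\cO$, put $D_\alpha:=-\sum_{v\notin X}\ord_v(\alpha)v$. Then $\dv\alpha+D_\alpha$ is the divisor of the ideal $\alpha\cO$.

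\begin{lemma}\label{lem:order}
Let $\alpha\in\cO_0$ be non-zero with $\deg D_\alpha>\deg\ff$.
Then $\alpha$ is prime in $\cO_0$ if and only if it is prime in $\cO$.
\end{lemma}

\begin{proof}
Suppose $\alpha$ is prime in one of the two rings.
The maximal ideal it generates cannot contain $\ff$, by the assumption on the degree. So $\alpha$ is a unit modulo $\ff$ in that ring.
Since $\cO/\ff$ is finite, an element of $\cO_0/\ff$ which is a unit of $\cO/\ff$ is a unit of $\cO_0/\ff$.
In either case, then, $1=\alpha u+c$ with $u\in\cO_0$ and $c\in\ff$.

This shows that $\cO_0/\alpha\cO_0\to\cO/\alpha\cO$ is onto.
It is also injective: if $y\in\cO$ and $\alpha y\in\cO_0$, then $y=u\alpha y+cy\in\cO_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
The elements of $\cO$ of norm at most $N$ form the space $L(D_N)$, where
\[
D_N:=\sum_{v\notin X}\lfloor\log_qN/\deg v\rfloor v .
\]
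Its degree $n_N$ satisfies $n_N\asymp\log N$.
There are $n_N^{O(1)}$ divisors $D\le D_N$ of non-negative degree supported at infinity.

For those with $\deg D\ge n_N/2$, put $Y_D:=\cP_D\cap\cO_0$.
A place of such large degree lies in $X$.
So by Lemma \ref{lem:order}, $Y_D$ is exactly the set of $\alpha\in\cP(N)$ with $D_\alpha=D$.
The sets $Y_D$ are thus disjoint, and they cover all but $n_N^{O(1)}q^{n_N/2}$ elements of $\cP(N)$.

Each place in the ray class of $D$ modulo $\ff$ has the form $\dv\alpha+D$ with $\alpha\in1+\ff\subset\cO_0$.
Theorem \ref{thm:cheb} therefore gives $|Y_D|\gg|\cP_D|$. In particular $|\cP(N)|\gg q^{n_N}/n_N$.
By the pigeonhole principle we can fix $D$, of degree $n\ge n_N/2$, such that
\begin{equation}\label{eq:pigeon}
\frac{|A\cap Y_D|}{|Y_D|}\ge\frac{|A|}{|\cP(N)|}-q^{-n_N/3}.
\end{equation}

Put $N_1:=\exp((\log N)^{1/11})$ and $E:=\ff+D_{N_1}+\sum_{v\notin X}v$.
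Then $\deg E\le n^{1/10}$, the set $S$ lies in $L(E-E_{\rm red})$, and $H:=L(D-E)$ lies in the ideal $\ff$.
Since $7>10\log2$, we also have $k(|S|-1)\le\frac1{10}\log_2n$ for large $N$.

Let $\mathcal G$ be the set of $(\beta,h)\in\cO\times H^k$ for which the points $\beta+\sigma\cdot h$ $(\sigma\in S^k)$ are distinct elements of $Y_D$.
These points are all congruent to $\beta$ modulo $\ff$. So if one of them lies in $\cO_0$, then all of them do, and so does $\beta$.

Fix $\sigma^0\in S^k$, and take $x=\beta+\sigma^0\cdot h$ as the base point.
Apply Theorem \ref{thm:count} with $S_i=S-\sigma_i^0$, once for $Y=Y_D$ and once for $Y=A\cap Y_D$.
The first application shows that $\mathcal G$ is non-empty.
Dividing the second count by the first, and using $|Y_D|\gg|\cP_D|$, we obtain
\[
\E_{(\beta,h)\in\mathcal G}\,\one_A(\beta+\sigma^0\cdot h)=\frac{|A\cap Y_D|}{|Y_D|}+O\bigl(\exp(-n^{1/8})\bigr).
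\]
Average this over $\sigma^0\in S^k$ and use \eqref{eq:pigeon}.
It follows that for some $(\beta,h)\in\mathcal G$, the set $\Gamma=\beta+h_1S+\dots+h_kS$ has all the required properties.
\end{proof}

For $S=\F_p$, the equality $|\Gamma|=p^k$ says that $\Gamma$ is an affine subset of dimension $k$. This proves Theorem \ref{thm:intro}.

\end{document}
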